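\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frl}{{\mathfrak l}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\frr}{{\mathfrak r}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\frgl}{{\mathfrak{gl}}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\newcommand{\frpsl}{{\mathfrak{psl}}}
\newcommand{\frsp}{{\mathfrak{sp}}}
\newcommand{\frso}{{\mathfrak{so}}}
\newcommand{\subo}{_{\bar 0}}
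\newcommand{\subuno}{_{\bar 1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[$\bZ_2$-graded Lie algebras with reductive even part]
{Simple $\bZ_2$-graded modular Lie algebras with reductive even part}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The simple $\bZ_2$-graded Lie algebras with reductive even part are
classified over algebraically closed fields of odd characteristic,
with no assumption on the odd part. They are all classical, except
in characteristic $3$, where one must add Brown's algebra of
dimension $29$, two one-parameter families of dimension $10$, and
four graded algebras of dimension $8$ or $9$.
\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, the finite dimensional simple
$\bZ_2$-graded Lie algebras $\frg=\frg\subo\oplus\frg\subuno$ are
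given by Cartan's list of symmetric pairs, and their even parts are
reductive. Every entry of the list makes sense in odd
characteristic, but there the list is incomplete, even among the
algebras with reductive even part. For instance, Brown's simple Lie
algebra of characteristic $3$ \cite{Brown} is the sum of $\frso_7$
and its spin module.

Elduque \cite[Theorems 3.1(i) and 4.1(i)]{Eld07} proved that Brown's
algebra is the only addition to the list when $\frg\subo$ is
orthogonal and $\frg\subuno$ is a spin or half-spin module. The
other algebras of this shape are $\frso_9$, $F_4$ and $E_8$.

The purpose of this paper is to remove both restrictions. The even
part may be any reductive Lie algebra, and nothing is assumed about
the odd part: it is not required to be finite dimensional,
restricted or completely reducible. Equivalently, we determine the
simple Lie triple systems whose algebra of inner derivations is
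reductive.

The answer is Theorem \ref{th:main}. In characteristic $p>3$ only
Cartan's list occurs. In characteristic $3$ there are also Brown's
algebra, two one-parameter families of dimension $10$, two graded
algebras of dimension $9$ and two of dimension $8$. Thus Brown's
algebra is the only exception with $\dim\frg\subo>6$. Some of the
small exceptions have a nonrestricted odd part, and others an odd
part which is not completely reducible.

The closest earlier results concern $\bZ$-gradings with classical
reductive null component. For $p>3$ these are the subject of the
Recognition Theorem \cite{Kac70,BGP}, and for $p=3$ they are studied
by Kostrikin and Ostrik \cite{KO}, by Benkart, Kostrikin and
Kuznetsov \cite{BKK}, and by Gregory and Kuznetsov \cite{GK}. That
work overlaps with Section 4 below, which treats the
$\bZ_2$-gradings that come from short $\bZ$-gradings. The algebras
with a Cartan matrix are classified in \cite{WK,BGL}. For $p>3$ our
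problem could also be approached through the classification of the
simple Lie algebras \cite{Strade}, but we know of no such
classification for $p=3$. None of these classifications is used
here.

The exceptions are not claimed to be new as ungraded algebras. The
two families go back to Kostrikin and Rudakov (see
\cite{Kos,BLW,Eld06}), and the algebras of Section 5 are filtered
deformations of Hamiltonian algebras. The contribution is the
completeness of the list. The other half of Elduque's theorems,
which concerns Lie superalgebras, is not treated; for later work on
that side see \cite{BGL,Meyer,BZ}.

\smallskip

\emph{The ground field $k$ is algebraically closed, of
characteristic $p>2$.}

\smallskip

Section 2 collects the facts needed about reductive Lie algebras and
their modules. Section 3 deals with irreducible odd parts, and
Section 4 with short gradings. In Section 5 it is shown that a
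reducible odd part comes from a short grading, with three
exceptions. The results are assembled in Section 6, where the case
$\frg\subo=\frso_n$ is also made explicit.

\section{Reductive Lie algebras}

A \emph{classical simple} Lie algebra is the quotient by its center
of the Lie algebra of a simply connected simple algebraic group,
type $G_2$ being excluded if $p=3$. A Lie algebra $\frr$ is called
\emph{reductive} if $\frr\cong\mathfrak a/\mathfrak c$, where
$\mathfrak a$ is a subalgebra of the Lie algebra of a connected
reductive group that contains all the root spaces, and $\mathfrak c$
is a central ideal of $\mathfrak a$. This class contains the Lie
algebras of all reductive groups and all the classical simple Lie
algebras. It is closed under direct sums and central quotients.

Such an algebra decomposes as
\[
\frr=\frh\oplus\bigoplus_{\alpha\in\Phi}ke_\alpha ,
\]
where $\frh$ is abelian and the $e_\alpha$ are Chevalley root
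vectors. Put $h_\alpha=[e_\alpha,e_{-\alpha}]$. Each
$\gamma\in\bZ\Phi$ defines a linear form on $\frh$. Since
$\alpha(h_\alpha)=2\ne0$, the center $Z(\frr)$ is the common kernel
of the roots in $\frh$.

Let $G$ be the simply connected semisimple group with root system
$\Phi$, with maximal torus $T$ and weight lattice $X(T)$. Then $G$
acts on $\frr$ by automorphisms, with weight spaces $\frh$ and
$ke_\alpha$. The differential of this action comes from a
$G$-equivariant homomorphism $\Lie(G)\to\frr$ with image
$\frr'=[\frr,\frr]$. In this way, $\frr$-modules are
$\Lie(G)$-modules. Fix a system of positive roots, and write
$\lambda^*=-w_0\lambda$, where $w_0$ is the longest element of the
Weyl group. The weights $\lambda$ and $\lambda^*$ have the same
height. Fundamental weights $\omega_i$ are numbered as in Bourbaki.

\begin{lemma}\label{le:nil}
Every nilpotent ideal of a $G$-stable subalgebra of $\frr$ lies in
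$Z(\frr)$.
\end{lemma}
\begin{proof}
The nilradical of the subalgebra is $G$-stable, so it is a sum of
$T$-weight spaces and an ideal of $\frr$. It contains no $e_\alpha$,
as it would then contain a copy of $\frsl_2$. Hence it lies in
$\frh$, and all the roots vanish on it.
\end{proof}

Modules in this section are finite dimensional. For $a\in\Lie(G)$,
the operator $a^p-a^{[p]}$ is zero on $\frr$, so it commutes with
$\frr$ on any module. On an irreducible $\frr$-module it is a scalar
$\chi(a)^p$, with $\chi\in\Lie(G)^*$. The module is
\emph{restricted} if its $p$-character $\chi$ is $0$. If $U$ and $N$
are irreducible and there is a nonzero invariant bilinear map
$U\times N\to\frr$, then their $p$-characters are opposite, and so
are the scalars by which $Z(\frr)$ acts on them.

By Curtis' theorem \cite[II.3.15]{Jantzen}, the irreducible
restricted $\Lie(G)$-modules are the irreducible $G$-modules
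$L(\lambda)$ with $0\le\langle\lambda,\alpha^\vee\rangle<p$ for all
simple roots $\alpha$.

\begin{proposition}\label{pr:rational}
Let $U$ and $N$ be irreducible restricted $\frr$-modules.
\begin{enumerate}
\item[(i)] As $\Lie(G)$-modules they are irreducible, say
$U=L(\lambda)$ and $N=L(\nu)$. There is a linear form
$t\mapsto\lambda(t)$ on $\frh$ such that $t$ acts on the weight
space $U_{\lambda-\gamma}$ as $\lambda(t)-\gamma(t)$.
\item[(ii)] If $v\in U$ is a highest weight vector and $w'\in N$ a
lowest weight vector, then $v\otimes w'$ generates $U\otimes N$ over
$\Lie(G)$.
\item[(iii)] Every $\frr$-invariant bilinear map $U\times N\to\frr$
is $G$-invariant, and so is the action $\frr\times U\to U$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $L(\lambda)$ be an irreducible $\Lie(G)$-submodule of $U$. For
$t\in\frh$, let $\delta_t$ act on $L(\lambda)_{\lambda-\gamma}$ as
$-\gamma(t)$. The operators $\psi\mapsto t\psi-\psi\delta_t$ on
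$\Hom_{\Lie(G)}(L(\lambda),U)$ commute. A common eigenvector has
$\frr$-stable image, so it is an isomorphism. This gives (i).

Applying positive root vectors to $v\otimes w'$ produces
$v\otimes N$, and negative root vectors then produce $U\otimes N$.
This gives (ii).

Let $E$ be a $G$-module with weights in $\Phi\cup\{0\}$. The
$G$-module $\Hom_{\Lie(G)}(U\otimes N,E)$ is killed by $\Lie(G)$, so
its weights have the form $p\xi$, with $\xi\in X(T)$. By (ii), each
of them satisfies
\[
\lambda-\nu^*+p\xi\in\Phi\cup\{0\}.
\]
Suppose that $\xi\ne0$, and take a long root $\alpha$ with
$\langle\xi,\alpha^\vee\rangle\ne0$. (Roots of simply laced
components count as long.) Both $\lambda-\nu^*+p\xi$ and
$\lambda-\nu^*+ps_\alpha\xi$ lie in $\Phi\cup\{0\}$, so their values
on $\alpha^\vee$ lie in $[-2,2]$. But these values differ by at
least $2p\ge6$. Hence $0$ is the only weight, and $G$ acts
trivially. For (iii), apply this to the maps $U\times N\to\frr$ and
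$U\times U^*\to\frr^*$.
\end{proof}

The idea of studying a product through its value on a highest and a
lowest weight vector is taken from \cite{Kac70} and \cite{Eld07}.

\begin{lemma}\label{le:t}
Let $U$ be a faithful irreducible $\frr$-module, and let
$\beta:U\times U\to\frr$ be a nonzero invariant bilinear map. Then
$Z(\frr)=0$, the module $U=L(\lambda)$ is restricted,
$\lambda=\lambda^*$, and $\lambda$ is nonzero on each component of
$\Phi$. If $v$ and $v'$ are highest and lowest weight vectors, then
$\beta$ is determined by $t=\beta(v,v')$, a nonzero element of
$\frh$, and
\begin{equation}\label{eq:t}
tv'=-\lambda(t)v',\qquad
\beta(e_{-\alpha}v,v')=\alpha(t)e_{-\alpha}\quad(\alpha>0).
\end{equation}
In particular, $\alpha(t)=0$ if $\alpha>0$ and $e_{-\alpha}v=0$.
\end{lemma}
\begin{proof}
The $p$-character and the central character of $U$ equal their
opposites, so they vanish. By faithfulness, $Z(\frr)=0$ and
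$\lambda$ is nonzero on each component. By Proposition
\ref{pr:rational}, $t$ determines $\beta$ and has weight
$\lambda-\lambda^*$. This weight has height $0$, so it is not a
root, and therefore it is $0$. Applying $t$ and $e_{-\alpha}$ to
$\beta(v,v')=t$ gives \eqref{eq:t}.
\end{proof}

\begin{lemma}\label{le:small}
Let $\lambda=\lambda^*$ be dominant and nonzero on each component of
$\Phi$, and suppose that $2\lambda$ is a root or a sum of two roots.
Then, up to isomorphism, $(\Phi,\lambda)$ is one of the following:
\begin{enumerate}
\item[(a)] $\Phi$ is irreducible and $\lambda$ is its highest root
$\theta$;
\item[(b)] the pair given by the natural module of $\frso_n$
$(n\ge5)$, or $(C_n,\omega_2)$ $(n\ge3)$, $(F_4,\omega_4)$,
$(B_4,\omega_4)$;
\item[(c)] $(B_3,\omega_3)$;
\item[(d)] $(G_2,\omega_1)$;
\item[(e)] $(C_n,\omega_1)$, with $n\ge1$ and $C_1=A_1$;
\item[(f)] a product of two pairs of type \textup{(e)}.
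\end{enumerate}
Only in case \textup{(e)} is $2\lambda$ a root.
\end{lemma}
\begin{proof}
First let $\Phi$ be irreducible, with long roots of squared length
$2$. If $2\lambda=\alpha+\alpha'$ for distinct roots, then
$\alpha\equiv\alpha'$ modulo $2X(T)$. Both Cartan integers are then
even, so $\alpha\perp\alpha'$. Hence, in all cases, either
$\lambda=\theta$ or $|\lambda|^2\le1$. The nonzero dominant weights
with $|\lambda|^2\le1$ are those in (b)--(e) and the weights
$\omega_1,\omega_n$ of $A_n$ $(n\ge2)$, which are not self-dual.
If $\Phi$ is reducible, then $2\lambda$ is the sum of one root from
each of exactly two components, which gives (f).
\end{proof}

For a nonzero symplectic space $W$, the Lie algebra $\frsp(W)$ is
spanned by the maps $\gamma_{u,u'}=(u\vert.)u'+(u'\vert.)u$. We have
\[
\gamma_{u,u'}(u'')-\gamma_{u,u''}(u')=3(u'\vert u'')u
-\bigl((u\vert u')u''+(u'\vert u'')u+(u''\vert u)u'\bigr).
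\]
The cyclic sum is alternating, and it vanishes identically if and
only if $\dim W=2$. Therefore
\begin{equation}\label{eq:gamma}
\gamma_{u,u'}(u'')\text{ is totally symmetric}\iff
p=3\text{ and }\dim W=2 .
\end{equation}

\medskip

Classical algebras will be recognized by their automorphisms. Call
an element $x$ of a Lie algebra \emph{integrable} if $X=\ad x$
satisfies $X^3=0$ and $1+sX+\frac12s^2X^2$ is an automorphism for
all $s\in k$. Given $X^3=0$, a comparison of the coefficients of
$s^3$ and $s^4$ shows that this means
\begin{equation}\label{eq:exp}
[Xa,X^2b]+[X^2a,Xb]=0=[X^2a,X^2b]\quad\text{for all }a,b.
\end{equation}
In that case $\ad x$ is tangent to the automorphism group. (All
algebraic groups here are reduced.)

\begin{lemma}\label{le:group}
Let $\frs$ be a finite dimensional nonabelian Lie algebra, and let
$\bA$ be a closed connected subgroup of $\Aut\frs$ which acts
irreducibly and satisfies $\ad\frs\subseteq\Lie(\bA)$. Then $\bA$ is
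simple and $\frs\cong\ad\frs$ is classical simple. Either $\ad\frs$
is generated by all the root spaces of $\Lie(\bA)$, or $p=3$, $\bA$
has type $G_2$, and $\ad\frs\cong\frpsl_3$ is generated by the short
root spaces.
\end{lemma}
\begin{proof}
The center of $\frs$ is $\bA$-stable, so it is $0$. The group $\bA$
has a faithful irreducible module, so it is reductive. Its center
consists of scalar automorphisms, so it is trivial. The nonabelian
irreducible submodule $\ad\frs$ of $\Lie(\bA)$ contains a root
vector. It therefore lies in the subalgebra generated by the root
spaces of one simple factor. The other factors centralize that
subalgebra, so $\bA$ is simple.

Except for $G_2$ with $p=3$, the Chevalley structure constants are
nonzero in $k$, and an ideal containing one root vector contains
them all. Then $\ad\frs$ is a centerless central quotient of the Lie
algebra of the simply connected cover of $\bA$. In the remaining
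case, the only irreducible submodule of $\Lie(\bA)$ is the
well-known ideal $\frpsl_3$.
\end{proof}

A $\bZ_2$-graded Lie algebra $\frg$ is called \emph{simple} if it is
nonabelian, $\frg\subuno\ne0$, and its only graded ideals are $0$
and $\frg$. Suppose that it has a proper nonzero ideal $\frs$, and
let $\sigma$ be the grading automorphism. Then
$\frg=\frs\oplus\sigma(\frs)$, and $\frs\cong\frg\subo$ is simple.
We say that $\frg$ is \emph{classical} if it is a classical simple
Lie algebra, or the sum of two copies of one, interchanged by
$\sigma$.

\emph{From now on, $\frg=\frr\oplus V$ is a simple $\bZ_2$-graded
Lie algebra with reductive even part $\frr$ and odd part $V$.}

The subspaces $[V,V]\oplus V$ and $\frr\oplus\frr V$, and the
annihilator of $V$ in $\frr$, are graded ideals. Hence
\begin{equation}\label{eq:simple}
\frr=[V,V]\ne0,\qquad V=\frr V,\qquad V\text{ is faithful}.
\end{equation}
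Finitely many elements $[x_i,y_i]$ with $x_i,y_i\in V$ span $\frr$,
and $[x_i,y_i]V\subseteq\frr x_i+\frr y_i$ by the Jacobi identity.
So $V$ is finite dimensional.

\begin{corollary}\label{co:integrable}
If $V$ is spanned by integrable elements, then $\frg$ is classical.
\end{corollary}
\begin{proof}
If $\frg$ is not simple as an ungraded algebra, it is the sum of two
copies of $\frr$, which is simple and reductive, hence classical.
Otherwise let $\bA=(\Aut\frg)^\circ$. Its Lie algebra contains
$\ad V$, and so $\ad\frg$. Thus the $\bA$-submodules of $\frg$ are
ideals, and Lemma \ref{le:group} applies.
\end{proof}

\section{Irreducible odd part}

Let $W_1$ and $W_2$ be nonzero symplectic spaces. On
$\bigl(\frsp(W_1)\oplus\frsp(W_2)\bigr)\oplus(W_1\otimes W_2)$
define the product of odd elements by
\begin{equation}\label{eq:spsp}
[u\otimes w,u'\otimes w']=
a(w\vert w')\gamma_{u,u'}+b(u\vert u')\gamma_{w,w'} .
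\end{equation}
The Jacobi identity is a linear condition on $(a,b)$. It holds for
$(1,1)$, which gives $\frsp(W_1\perp W_2)$ by means of
$u\otimes w\mapsto\gamma_{u,w}$. For $(1,0)$ it reads
\[
\sum_{\text{cyclic}}\gamma_{u_1,u_2}(u_3)\otimes(w_1\vert w_2)w_3=0 .
\]
Taking $w_3=w_1$ shows that $\gamma_{u_1,u_2}(u_3)$ must be totally
symmetric. When it is, the identity holds exactly if $\dim W_2=2$.
By \eqref{eq:gamma}, the Jacobi identity therefore forces $a=b$,
unless $p=3$ and $\dim W_1=\dim W_2=2$, in which case it always
holds.

In this last case, write $\cK(a)$ for the algebra with parameters
$(a,1)$, $a\ne0$. It is a simple $\bZ_2$-graded Lie algebra, since
its odd part is irreducible and \eqref{eq:simple} holds. These are
the models of Kostrikin's algebras found in \cite{Eld06}.

\begin{theorem}\label{th:irreducible}
If $V$ is irreducible, then either $\frg$ is classical, or $p=3$ and
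$\frg$ is isomorphic to Brown's algebra or to some $\cK(a)$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{le:t} to the bracket on $V=L(\lambda)$, with
$t=[v,v']$. By Proposition \ref{pr:rational}, $G$ acts on $\frg$ by
automorphisms.

\emph{Assume first that $2\lambda$ is neither a root nor a sum of
two roots.} Then $[v,e_{-\alpha}v]=0$ for all $\alpha>0$. The Jacobi
identity for $v,v',e_{-\alpha}v$ and \eqref{eq:t} give
\[
\bigl(\lambda(t)-2\alpha(t)\bigr)e_{-\alpha}v=0 .
\]
Some positive root is nonzero on $t$, so $\lambda(t)\ne0$. Scale
$v'$ so that $\lambda(t)=2$. Then, for $\alpha>0$, we have
$\alpha(t)=1$ if $e_{-\alpha}v\ne0$, and $\alpha(t)=0$ otherwise.

Let $\ell:\bZ\Phi\to\bZ$ be the homomorphism whose value on a simple
root $\alpha$ is $1$ if $\langle\lambda,\alpha^\vee\rangle\ne0$, and
$0$ otherwise. Since $\lambda$ is restricted, $\gamma(t)=\ell(\gamma)$
in $k$ for all $\gamma\in\bZ\Phi$. Every positive root is reached
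through a chain of roots by adding simple roots one at a time, and
$2\notin\{0,1\}$ in $k$. Hence $\ell(\Phi)\subseteq\{-1,0,1\}$.

Put $d=\ell(2\lambda)$, and let $V^j$ be the sum of the weight
spaces $V_\mu$ with $\ell(\lambda-\mu)=j$. The vectors $e_{-\alpha}$
with $\ell(\alpha)=0$ kill $v$, and the other negative root vectors
raise $j$ by one. Thus $V^j\ne0$ for $0\le j\le d$, and
\[
V^0=kv,\qquad V^1=\sum_{\ell(\alpha)=1}ke_{-\alpha}v .
\]
In particular $d\ne1$, since $2\lambda$ is not a root. The element
$t$ acts on $V^j$ as $2-j$, and on $v'\in V^d$ as $-2$, so
$d\equiv4\pmod p$. If $d\ge5$, take $0\ne x\in V^3$. Then
$[x,v']=0=[x,v]$, because $\ell$ takes the values $-3$ and $d-3$ on
the weights of these elements. The Jacobi identity gives $tx=0$,
whereas $tx=-x$. Therefore $d=4$.

Grade $\frr$ by $\ell$, and give $V^j$ degree $2-j$. This is a
$\bZ$-grading of $\frg$ with degrees between $-2$ and $2$, whose
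component of degree $2$ is $kv$. So $X=\ad v$ satisfies $X^3=0$, and
$X^2a=\xi(a)v$ for a linear form $\xi$ on $\frg$. Then
\[
[X^2a,Xb]=\xi(a)\xi(b)v=-[Xa,X^2b],\qquad [X^2a,X^2b]=0,
\]
so $v$ is integrable. Its $G$-conjugates span $V$, and $\frg$ is
classical by Corollary \ref{co:integrable}.

\smallskip

\emph{It remains to go through the cases of Lemma \ref{le:small}.}
By \eqref{eq:simple}, $\frg$ is determined by the map
$V\times V\to\End_k(V)$ given by the bracket, and hence by the
action of $t$ on $L(\lambda)$. A nonzero scalar factor is
immaterial, since $V$ can be rescaled. The action of $t$ is
determined by its values on the simple roots, because
$2\lambda(t)=(2\lambda)(t)$ by \eqref{eq:t}. These values are $0$ on
the simple roots orthogonal to $\lambda$. So, if $\lambda$ is a
fundamental weight, there is at most one $\frg$ for the pair
$(\Phi,\lambda)$. For irreducible $\Phi$, let $n_\theta\in G$ be the
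usual representative of $s_\theta$. It satisfies
$n_\theta^2=\theta^\vee(-1)$ and $n_\theta t=t-\theta(t)h_\theta$.

(a) Take $v'=n_\theta v$. Then $n_\theta v'=v$, so $n_\theta t=-t$
and $t\in kh_\theta$. Again there is at most one $\frg$. Type $G_2$
with $p=3$ does not occur, since the short root vectors kill
$L(\theta)$. In the other cases $\frg$ is the sum of two copies of
the classical simple algebra of type $\Phi$.

(b) These pairs are realized by the classical simple algebras
$\frso_{n+1}$, $\frpsl_{2n}$, $E_6$ and $F_4$, graded with even
parts $\frso_n$, $\frsp_{2n}$, $F_4$ and $\frso_9$. Their odd parts
are the standard models of the modules $L(\lambda)$. In the second
and third cases, the dimensions of both $\frg$ and $L(\lambda)$ drop
by one when $p\mid n$ and when $p=3$, respectively. (We write
$\frpsl_m=\frsl_m$ if $p\nmid m$.)

(c) Here $\frr=\frso_7$ and $V$ is the spin module. By
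\cite[Theorem 3.1]{Eld07}, the Jacobi identity holds if and only if
$p=3$, and then $\frg$ is Brown's algebra.

(d) Here $\frr$ is the derivation algebra of the Cayley algebra
$\cC$, and $V$ is the space of elements of trace zero. By
uniqueness, the bracket of $a,b\in V$ is, up to a scalar, the
derivation $D_{a,b}:c\mapsto[[a,b],c]-3(a,b,c)$, where commutators
and associators are taken in $\cC$. The cyclic sum of $[[a,b],c]$ is
$6(a,b,c)$, so that of $D_{a,b}(c)$ is $-3(a,b,c)$. Thus $p=3$. But
then the maps $D_{a,b}=\ad[a,b]$ span at most seven dimensions,
contrary to \eqref{eq:simple}.

(e) Take $v'=n_\theta v$. Now $n_\theta v'=-v$, so $n_\theta t=t$
and $\theta(t)=0$. Only the first simple root can be nonzero on $t$,
and its coefficient in $\theta$ is $1$ or $2$. Hence $t=0$, a
contradiction.

(f) Here $\frr=\frsp(W_1)\oplus\frsp(W_2)$ and $V=W_1\otimes W_2$.
The element $t$ depends on at most two parameters, so the bracket is
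\eqref{eq:spsp}, with $ab\ne0$ by \eqref{eq:simple}. This case was
settled before the theorem.
\end{proof}

\section{Short gradings}

In this section $\frl=U\oplus\frr\oplus N$ is a finite dimensional
$\bZ$-graded Lie algebra with components of degrees $-1,0,1$. The
algebra $\frr$ is reductive, $U$ and $N$ are irreducible, and
$[U,N]\ne0$. Theorem \ref{th:short} is close to the results of
\cite{KO,BKK}. We give a direct proof, which covers all the algebras
that are reductive in our sense.

For $x\in U$ and $y,y'\in N$ put
\[
\varphi_x(y,y')=\bigl[[x,y],[x,y']\bigr]x\in\frr'x .
\]
With $X=\ad x$, this equals $-[Xy,X^2y']-[X^2y,Xy']$. The other
instances of \eqref{eq:exp}, and $X^3=0$, hold for reasons of
degree. So $x$ is integrable if and only if $\varphi_x=0$.

\begin{lemma}\label{le:phi}
Each map $\varphi_x$ is $\frr$-invariant, and the integrable
elements of $U$ form a subspace $K$. If $p\ne3$, or if $U$ is
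restricted, then all the elements of $U$ and of $N$ are integrable.
\end{lemma}
\begin{proof}
Applying $X^3$ to $[y,y']=0$ gives $3\varphi_x=0$. Let $X'=\ad x'$
with $x'\in U$. Applying $X'X^2$ to $[y,y']=0$ gives
\[
[X'y,X^2y']+2[Xy,XX'y']+2[XX'y,Xy']+[X^2y,X'y']=0 .
\]
This says that the cubic map $x\mapsto\varphi_x$ has zero derivative
in every direction $x'$. Hence the map is additive, and $K$ is a
subspace. Taking $x'=ax$, with $a\in\frr$, shows that $\varphi_x$ is
invariant.

Suppose that $U=L(\lambda)$ is restricted. Then so is $N=L(\nu)$,
and $G$ acts on $\frl$ by automorphisms. If $K\ne U$, then $K=0$, so
$\varphi_v\ne0$ for a highest weight vector $v$. By Proposition
\ref{pr:rational}(ii), $\varphi_v(w,w')\ne0$ for highest and lowest
weight vectors $w,w'$ of $N$. This element of $U$ has weight
$3\lambda+\nu-\nu^*$, whose height is three times that of $\lambda$.
Thus $\lambda=0$. But then $\frr'U=0$ and $\varphi_v=0$, a
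contradiction. The same arguments apply to $N$.
\end{proof}

The following construction is due to Rudakov (see \cite{Kos,BLW}).
Let $p=3$, and let $e,h,f$ be a standard basis of $\frsl_2$. For
$c\in k$, let $U_c$ be the module with basis $u_i$ $(i\in\bZ_3)$ and
\[
hu_i=iu_i,\qquad eu_i=u_{i-1},\qquad
fu_i=\bigl(c-i(i+1)\bigr)u_{i+1}.
\]
It is irreducible, and it is not restricted, as $e^3=1$. The Casimir
element $h^2+2ef+2fe$ acts as $c$ on $U_c$, and hence also on
$U_c^*\cong\bigwedge^2U_c$. It follows that
$\Theta=h\otimes h+2e\otimes f+2f\otimes e$ acts on the
skew-symmetric tensors of $U_c\otimes U_c$ as $\frac12(c-2c)=c$. For
$x\in U_c$ and $y\in U_c^*$ define
\[
[x,y]=y(hx)h+2y(ex)f+2y(fx)e-c\,y(x)\,id\ \in\End_k(U_c).
\]
This product is invariant. Its values span $\frsl_2\oplus k\,id$ if
$c\ne0$, and $\frsl_2$ if $c=0$. The expression
\[
y'([x,y]x')=(y\otimes y')(\Theta-c)(x\otimes x')
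\]
is symmetric in $x,x'$ and in $y,y'$, because $\Theta-c$ commutes
with the flip and kills the skew-symmetric tensors. These two
symmetries are the Jacobi identity for
\[
\cR(c)=U_c\oplus[U_c,U_c^*]\oplus U_c^* ,
\]
where $U_c$ and $U_c^*$ are abelian. Give $\cR(c)$ the
$\bZ_2$-grading with odd part $U_c\oplus U_c^*$. The two summands
are faithful and have different $p$-characters. So a nonzero graded
ideal contains one of them, and is then the whole algebra.

\begin{theorem}\label{th:short}
Assume that $U$ and $N$ are faithful and that $\frr=[U,N]$. If some
element of $U$ or of $N$ is not integrable, then $p=3$ and
$\frl\cong\cR(c)$, as a $\bZ_2$-graded algebra, for some $c\in k$.
\end{theorem}
\begin{proof}
By symmetry we may assume that $K\ne U$. By Lemma \ref{le:phi},
$p=3$ and the $p$-character $\chi$ of $U$ is nonzero on the Lie
algebra of some simple factor of $G$, with root system $\Phi_1$.
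That Lie algebra is spanned by the conjugates of a long root vector.
After replacing $T$ by a generic conjugate, we have
$\chi(e_\alpha)\ne0$ for all long $\alpha\in\Phi_1$. These
$e_\alpha$ are then invertible on $U$ and on $N$.

The algebra $\frt=\Lie(T)$ is diagonalizable on $U$ and on $N$,
since each $h_\alpha^3-h_\alpha$ acts as a scalar. In this proof
weights are taken relative to $\frt$, so that roots are read in
$X(T)/3X(T)\subseteq\frt^*$. Let $\Gamma$ be the subgroup generated
by the long roots of $\Phi_1$. The sets of weights of $U$ and of $N$
are unions of cosets of $\Gamma$.

Choose a weight vector $x\in U\setminus K$, of weight $\mu$. The
span of the values of $\varphi_x$ and the radical of $\varphi_x$ are
submodules. Hence
\begin{equation}\label{eq:open}
U=\frr'x=kx+\sum_{\alpha\in\Phi}ke_\alpha x,\qquad
\ad x\text{ is injective on }N .
\end{equation}
In particular, $U_\mu=kx$ and $|\Gamma|\le|\Phi|+1$.

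Let $\alpha\in\Phi_1$ be long, and let
$\beta\in\Phi\setminus\Phi_1$. Then $\alpha+\beta$ is nonzero on
both $h_\alpha$ and $h_\beta$, so it does not agree on $\frt$ with a
root or with $0$. Thus $e_\alpha e_\beta x=0$, and so $e_\beta x=0$.
The vectors $e_\beta$ generate a subalgebra which is an ideal of
$\frr$. This ideal kills $x$, and therefore $U$. Hence
$\Phi=\Phi_1$.

Let $l$ be the rank of $\Phi$. Then $|\Gamma|=3^l$, except in the
types $A_l$ with $3\mid l+1$, $E_6$ and $G_2$, where
$|\Gamma|=3^{l-1}$. For $l=3$ and $l=4$ we have $|\Phi|\le18$ and
$|\Phi|\le48$, and for $l\ge5$ we have $|\Phi|+1<3^{l-1}$. Therefore
$l\le2$.

In types $A_2$ and $G_2$, take long roots $\alpha,\beta$ whose sum
$\theta$ is a root. Then $\alpha\equiv\beta\equiv-\theta$ modulo
$3X(T)$. The operators $e_\alpha e_\theta$ and $e_\beta e_\theta$
preserve the line $U_\mu$. But their commutator is $\pm e_\theta^3$,
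a nonzero scalar, which is impossible.

In type $C_2$, the group $\Gamma$ consists of $0$ and the eight
roots. By \eqref{eq:open}, for each root $\gamma$ we have
$e_\gamma x\ne0$ and $N_{\gamma-\mu}=ky_\gamma$, where
$[x,y_\gamma]=e_\gamma$. Take $\alpha=2\epsilon_1$,
$\beta=2\epsilon_2$ and $\gamma=-\epsilon_1-\epsilon_2$. Then
$e_\alpha y_\alpha=ry_{-\alpha}$ and $e_\alpha y_\beta=sy_\gamma$,
with $r,s\ne0$. Also
$\varphi_x(y_\alpha,y_\beta)=[e_\alpha,e_\beta]x=0$. Applying
$e_\alpha$ to this equation gives
\[
0=r[e_{-\alpha},e_\beta]x+s[e_\alpha,e_\gamma]x
 =\pm s\,e_{\epsilon_1-\epsilon_2}x,
\]
another contradiction.

So $\Phi=A_1$ and $\frr=\frsl_2\oplus Z(\frr)$, where $Z(\frr)$ acts
faithfully on $U$ by scalars. The dimensions of $U$ and $N$ are
multiples of $|\Gamma|=3$, so both are $3$ by \eqref{eq:open}. The
map $\varphi_x$ gives an isomorphism of $\frsl_2$-modules
$N^*\cong\bigwedge^2N\to U$, and thus $N\cong U^*$ over $\frr$.
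Choose the standard basis with $\chi(e)=1$. Replacing $h$ by
$h-\chi(h)e$, and adjusting $f$, we may assume that $\chi(h)=0$.
Then $h^3=h$ and $e^3=1$ on $U$, and the relation $[e,f]=h$ shows
that $U\cong U_c$ for some $c$.

The endomorphisms of $U_c$ that commute with $e$ are spanned by
$1,e,e^2$, and only the multiples of $e$ have weight $2$. Hence
$\Hom_{\frsl_2}(\frsl_2,\End_k(U_c))$ is one dimensional. It follows
that, for some scalars $r,s$, the bracket of $\frl$ is given by
\[
y'([u,y]u')=(y\otimes y')(r\Theta+s)(u\otimes u')\qquad
(u,u'\in U_c,\ y,y'\in U_c^*).
\]
Symmetry in $u,u'$ forces $s=-rc$. Then $r\ne0$, and rescaling $N$
gives $\cR(c)$.
\end{proof}

\section{Reducible odd part}

Three more algebras are needed. Let $p=3$, and let $\cP$ be the
space of divided power polynomials in $x,y$ modulo constants, with
the Poisson bracket
$\{F,F'\}=\partial_xF\,\partial_yF'-\partial_yF\,\partial_xF'$. It
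is graded, with $\cP_i$ the polynomials of degree $i+2$. Write
\begin{gather*}
A=x^{(2)},\quad B=xy,\quad C=y^{(2)},\quad Z=x^{(2)}y^{(2)},\\
P=x^{(3)},\quad Q=x^{(2)}y,\quad R=xy^{(2)},\quad S=y^{(3)}.
\end{gather*}
The brackets $\{\text{row},\text{column}\}$ are
\begin{equation}\label{eq:table}
\begin{array}{c|cccccccccc}
 &x&y&A&B&C&P&Q&R&S&Z\\ \hline
x&0&0&0&x&y&0&A&B&C&Q\\
y&0&0&-x&-y&0&-A&-B&-C&0&-R\\
A&0&x&0&-A&B&0&0&-Q&R&0\\
B&-x&y&A&0&-C&0&-Q&R&0&0\\
C&-y&0&-B&C&0&-Q&R&0&0&0
\end{array}
\end{equation}
and $P,Q,R,Z$ commute with each other. So the nine elements other
than $S$ span a subalgebra. For $a,b\in k$, change two of its
brackets to
\begin{equation}\label{eq:deform}
[x,y]=aZ,\qquad [C,y]=bP .
\end{equation}
In other words, add $a\eta_1Z+b\eta_2P$ to the bracket, where
$\eta_1=x^*\wedge y^*$ and $\eta_2=C^*\wedge y^*$ in terms of the
dual basis.

The result is a Lie algebra. Indeed, the transpose $\delta$ of the
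Poisson bracket of the subalgebra satisfies
\begin{gather*}
\delta x^*=-B^*\wedge x^*+A^*\wedge y^*,\qquad
\delta y^*=B^*\wedge y^*-C^*\wedge x^*,\\
\delta C^*=-B^*\wedge C^*-y^*\wedge R^*,
\end{gather*}
so $\eta_1$ and $\eta_2$ are cocycles. The cyclic sums of
$\eta_1(u,u')\{Z,u''\}$ and of $\eta_2(u,u')\{P,u''\}$ vanish,
since each is an alternating trilinear map that depends on only two
coordinates. Finally, there are no terms quadratic in $a,b$, because
$Z$ and $P$ lie in the radicals of $\eta_1$ and $\eta_2$.

Let $\cH(a,b)$ be the subalgebra with even part spanned by
$A,B,C,aZ$ and odd part spanned by $x,y,Q,R,bP$. The odd part is a
faithful module, so a nonzero graded ideal contains an odd
eigenvector of $\ad B$. By \eqref{eq:table}, it then contains $A$ or
$C$. Hence it contains $A,B,C$, the odd part, and everything. Thus
$\cH(a,b)$ is a simple $\bZ_2$-graded Lie algebra. Rescaling
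$x^{(i)}y^{(j)}$ by $r^{i-1}s^{j-1}$ multiplies $a$ by $(rs)^{-2}$
and $b$ by $r^{-4}s^2$, so one may always take $a,b\in\{0,1\}$.

\begin{theorem}\label{th:reducible}
If $V$ is reducible, then either $\frg$ is classical, or $p=3$ and
$\frg$ is isomorphic to some $\cR(c)$, or to $\cH(1,0)$, $\cH(0,1)$
or $\cH(1,1)$.
\end{theorem}
\begin{proof}
Let $M\ne0$ be a maximal submodule of $V$, let $U=V/M$, and let $I$
be the annihilator of $U$ in $\frr$. Consider the standard
filtration
\[
\frg_{(-1)}=\frg,\quad \frg_{(0)}=\frr\oplus M,\quad
\frg_{(i+1)}=\{u\in\frg_{(i)}:[u,\frg]\subseteq\frg_{(i)}\}\quad
(i\ge0).
\]
Its terms are $\bZ_2$-graded. Their intersection is a proper ideal,
so it is $0$. The associated graded algebra
$\bar\frg=\bigoplus_{i\ge-1}\bar\frg_i$ has $\bar\frg_{-1}=U$ and
$\bar\frg_0=\frr/I$. It is transitive, that is, $\bar\frg_i$ embeds
in $\Hom_k(U,\bar\frg_{i-1})$ for $i\ge0$. By induction,
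$\bar\frg_i$ has the parity of $i$.

The subalgebra $\frg_{(1)}=I\oplus M$ is nilpotent, so
$I\subseteq Z(\frr)$ by Lemma \ref{le:nil}. Hence $\bar\frg_0$ is
reductive, and it acts trivially on $\bar\frg_2$, which is a
quotient of $I$. The argument depends on whether
\begin{equation}\label{eq:exceptional}
p=3,\qquad\dim U=2,\qquad\bar\frg_0=\frsl(U).
\end{equation}
Assume in Steps 1--3 that \eqref{eq:exceptional} does not hold.

\smallskip

\emph{Step 1: $\bar\frg_2=0$.} Suppose that $0\ne z\in\bar\frg_2$.
Then $\beta(u,u')=[[z,u],u']$ is a nonzero invariant map
$U\times U\to\bar\frg_0$, and $\beta(u,u')u''$ is totally symmetric.
Apply Lemma \ref{le:t} to $\bar\frg_0$. For $\alpha>0$,
\[
te_{-\alpha}v=\beta(e_{-\alpha}v,v')v=\alpha(t)e_{-\alpha}v .
\]
Choose $\alpha>0$ with $\alpha(t)\ne0$. Then $e_{-\alpha}v\ne0$, so
$\lambda(t)=2\alpha(t)\ne0$. Hence $\beta(v,v)v'=tv\ne0$, and
$2\lambda$ is a root. By Lemma \ref{le:small},
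$\bar\frg_0=\frsp(U)$. As $\lambda$ is fundamental, $t$ is
determined up to a scalar, so $\beta$ is a multiple of
$(u,u')\mapsto\gamma_{u,u'}$. Now \eqref{eq:gamma} gives
\eqref{eq:exceptional}, a contradiction.

It follows that $\frg_{(2)}=0$. Thus $I=0$, $[M,M]=0$, no nonzero
element of $M$ commutes with $V$, and $\bar\frg=U\oplus\frr\oplus M$.

\smallskip

\emph{Step 2: $V=U'\oplus M$ for a submodule $U'$ with $[U',U']=0$.}
Suppose first that $Z(\frr)\ne0$ or that $U$ is not restricted. Then
there is an even derivation $D$ of $\frg$ which kills $\frr$,
preserves $M$, and acts on $U$ as a scalar $s\ne0$. Namely, take
$\ad z$ with $z\in Z(\frr)$, or $(\ad a)^p-\ad a^{[p]}$ with
$a\in\Lie(G)$. Applying $D$ to $[V,M]$ shows that $D$ acts on $M$ as
$-s$. The eigenspace of $D$ for $s$ is the required $U'$.

Suppose now that $Z(\frr)=0$ and that $U$ is restricted. If $p=3$,
then $\dim U\ne2$, since \eqref{eq:exceptional} fails. Take an
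irreducible submodule $N\subseteq M$. Inside $\bar\frg$, put
\[
J=[U,N]\ne0,\qquad \frs=U\oplus J\oplus N .
\]
The group $G$ acts on $\frs$ by Proposition \ref{pr:rational}, and
the elements of $U$ and of $N$ are integrable in $\frs$ by Lemma
\ref{le:phi}.

We claim that $JN=N$. Otherwise $JN=0$, and $[U,w]$ is an ideal of
$J$ for each $w\in N$. It is abelian, because
$[[u,w],[u',w]]=[[u,w]u',w]$ is both symmetric and skew-symmetric in
$u,u'$. By Lemma \ref{le:nil} it is $0$, contrary to $J\ne0$.

Let $\bA\subseteq\Aut\frs$ be generated by the image of $G$, the one
dimensional torus that defines the grading, and the exponentials of
the elements of $U$ and $N$. Then $\ad\frs\subseteq\Lie(\bA)$. So a
nonzero $\bA$-submodule is a $G$-stable $\bZ$-graded ideal. By
transitivity it contains $U$, hence $J$ and $JN=N$. Thus Lemma
\ref{le:group} applies, and the grading of $\frs$ is given by a
cocharacter of $\bA$.

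If $p=3$ and $\bA$ had type $G_2$, three short roots with sum zero
would have degrees $1,0,-1$, giving $\dim U=2$. So $\ad\frs$ is
generated by all the root spaces. The degree derivation lies in
$\Lie(\bA)$. It does not lie in $\ad\frs$, because $U$ is faithful
and $Z(\frr)=0$. So the root spaces do not generate $\Lie(\bA)$.
This means that $\bA$ has type $A_{n-1}$ with $p\mid n$, or type
$E_6$ with $p=3$. A short grading is defined by a simple root with
coefficient $1$ in the highest root, so there are two possibilities.
\begin{itemize}
\item $\frs=\frpsl_n$, graded by blocks of sizes $m\ge n-m$. Here
$p\nmid m$, as the degree derivation is outer. Also $m\ge3$, since
otherwise $n=p=3$ and $\dim U=2$. The algebra $\frp=\frsl_m$ is a
simple ideal of $J$, and $U$ is a sum of copies of its natural
module, or a sum of copies of the dual.
\item $\frs$ has type $E_6$. The algebra $\frp=\frso_{10}$ is a
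simple ideal of $J$, and $U$ is a half-spin module.
\end{itemize}
In both cases $\frp$ is an ideal of $\frr$, being a perfect ideal of
an ideal. Let $\Delta$ be the set of roots of $\frp$ and $\Lambda$
the set of weights of $U$, both regarded as linear forms on the
standard Cartan subalgebra of $\frp$. The weights of $\frr$ lie in
$\Delta\cup\{0\}$. From $[N,M]=0$ we get $JM\subseteq N$, so the
weights of $M$ lie in $(-\Lambda)\cup\{0\}$. We claim that
\begin{equation}\label{eq:unlinked}
\text{neither }\Lambda\text{ nor }\Lambda+\Lambda\text{ meets }
\Delta\cup\{0\}.
\end{equation}

For $\frso_{10}$, the elements of $\Lambda$ and of $\Lambda+\Lambda$
have an odd number of nonzero coordinates in the basis
$\epsilon_1,\dots,\epsilon_5$, while the roots have two. For
$\frsl_m$, a failure of \eqref{eq:unlinked} would give a vector of
$\bZ^m$ whose coordinates are all congruent modulo $p$, and which is
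$\epsilon_i$ or $\epsilon_i+\epsilon_j$, plus possibly a root. Its
coordinates add up to $1$ or $2$, so none of them is $0$. As
$m\ge3$, exactly one is negative, and it is $-1$. The others, at
least two, add up to at most $3$, so one of them is $1$. But
$1\not\equiv-1\pmod p$. This proves \eqref{eq:unlinked}.

Let $U'$ be the sum of the generalized weight spaces of $V$ for the
weights in $\Lambda$. By \eqref{eq:unlinked}, $V=U'\oplus M$,
$\frr U'\subseteq U'$ and $[U',U']=0$.

\smallskip

\emph{Step 3: $\frg$ is classical or some $\cR(c)$.} Identify $U'$
with $U$, so that $\frg=U\oplus\frr\oplus M$ is $\bZ$-graded. If a
subspace is stable under $\frr\oplus M$, the ideal it generates is
obtained by applying $\ad U$ repeatedly. For a submodule $N$ of $M$,
this ideal meets $M$ in $N$, so $M$ is irreducible. For the
annihilator of $M$ in $\frr$, it meets $M$ in $0$, so $M$ is
faithful. Now apply Theorem \ref{th:short} and Corollary
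\ref{co:integrable}.

\smallskip

\emph{Step 4: the case \eqref{eq:exceptional}.} Here
$\frr=\frsl_2\oplus I$. Let $(.\vert.)$ be a symplectic form on $U$.
By transitivity, an element $z\in\bar\frg_i$ is determined by the
symmetric multilinear form
\[
\bigl([\cdots[z,u_1],\dots,u_{i+1}]\,\big\vert\,u_{i+2}\bigr).
\]
The same rule identifies $\cP_i$ with the space of all symmetric
$(i+2)$-linear forms on $U$. So $\cP$ is the full Cartan
prolongation of $\frsl(U)$, and $\bar\frg$ is a graded subalgebra of
$\cP$ containing $\cP_{-1}\oplus\cP_0$.

Since $\ad A=x\partial_y$ and $\ad C=-y\partial_x$, the invariants
of $\cP_0$ in $\cP_2$ are $kZ$. Thus $\bar\frg_2\subseteq kZ$. No
nonzero polynomial of degree $5$ has both partial derivatives in
$kZ$, so $\bar\frg_3=0$ and $\frg_{(3)}=0$. We may therefore
identify $\frsl_2$ with $\cP_0$, $I$ with $0$ or $kZ$, and $M$ with
a nonzero submodule of $\cP_1$. By \eqref{eq:table},
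\[
M=kQ\oplus kR\oplus M_0,\qquad M_0\subseteq kP\oplus kS .
\]
The group $SL(U)$ acts on $\cP$ by automorphisms, and it is
transitive on the lines of $\cP_1/(kQ+kR)$. So we may assume that
$P\in M_0$ if $M_0\ne0$.

Lift $x$ to a generalized eigenvector of $B$ in $V$, with eigenvalue
$-1$, and lift $y$ to $-[C,x]$. The brackets $[\frr,M]$, $[M,M]$ and
$[I,V]$ are the Poisson brackets. Those of $x$ and $y$ with $M$ are
the Poisson brackets modulo $I$. Considering the eigenvalues of $B$,
the only possible corrections to the latter are
\[
[x,R]=B+z_1,\qquad [y,Q]=-B+z_2,\qquad z_1,z_2\in I .
\]
Applying $C$ to $[x,Q]=A$ gives $z_1=z_2$. If $I\ne0$, applying $Z$
to $[x,y]\in\frr$ gives $z_1+z_2=0$. Hence $z_1=z_2=0$.

Again by eigenvalues, $[x,y]\in kB+I$ and $[A,x],[C,y]\in M_0$. In
particular, $[x,y]$ kills $M_0$. If $P\in M_0$, the Jacobi identity
for $x,y,P$ gives $[A,x]=0$, so this equation holds in every case.
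The generalized null space of $B$ in $\frr V$ is now spanned by
$[C,y]$, and so $M_0=k[C,y]$ by \eqref{eq:simple}. That is,
$[C,y]=bP$ and $M_0=kbP$ for some $b\in k$. In particular,
$[M,M]=0$.

Write $[A,y]=x+rQ$. From $B=[A,C]$ we get $[B,x]=-x-rQ$ and
$[B,y]=y-rR$. Applying $[B,C]=-C$ to $x$ gives $y-rR=y$, so $r=0$.
Then $[A,[x,y]]=0$, so $[x,y]=aZ$ for some $a\in k$. By
\eqref{eq:simple}, $I=kaZ$. All the brackets are now those of
\eqref{eq:table} and \eqref{eq:deform}, and $\frg\cong\cH(a,b)$.

Finally, $\frpsl_3$, graded by blocks of sizes $2$ and $1$, is a
seven dimensional algebra to which this step applies. So
$\cH(0,0)\cong\frpsl_3$ is classical.
\end{proof}

\section{The classification}

Two standard results describe the classical graded algebras. The
automorphism group of a classical simple Lie algebra is the adjoint
group extended by the diagram automorphisms, except for $\frpsl_3$
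with $p=3$ \cite{Steinberg}. The involutions of the simple adjoint
groups, and the types of their fixed groups, are the same in odd
characteristic as over the complex numbers \cite{Springer}. So the
classical graded algebras are read off from Cartan's list. (For
$\frpsl_3$ with $p=3$ the automorphism group has type $G_2$, and the
two entries of the list become isomorphic.)

\begin{theorem}\label{th:main}
Let $\frg=\frg\subo\oplus\frg\subuno$ be a simple $\bZ_2$-graded Lie
algebra, of any dimension, over an algebraically closed field of
characteristic $p>2$. Assume that $\frg\subo$ is reductive. Then
either $\frg$ is classical, or $p=3$ and $\frg$ is isomorphic, as a
graded algebra, to one of the following:
\[
\begin{array}{l|c|c|l}
\frg&\dim\frg&\frg\subo&\frg\subuno\\ \hline
\text{Brown's algebra}&29&\frso_7&\text{the spin module}\\
\cK(a),\ a\ne0,1&10&\frsl_2\oplus\frsl_2&k^2\otimes k^2\\
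\cR(c),\ c\ne0&10&\frgl_2&U_c\oplus U_c^*,\text{ not restricted}\\
\cR(0)&9&\frsl_2&U_0\oplus U_0^*,\text{ not restricted}\\
\cH(1,1)&9&\frgl_2&\text{not completely reducible}\\
\cH(1,0)&8&\frgl_2&\text{not completely reducible}\\
\cH(0,1)&8&\frsl_2&\text{not completely reducible}
\end{array}
\]
All these algebras are simple as ungraded algebras, and none is
classical. The only graded isomorphisms between different members of
the table are $\cK(a)\cong\cK(a^{-1})$.
\end{theorem}
\begin{proof}
The list is complete by Theorems \ref{th:irreducible} and
\ref{th:reducible}, since $\cK(1)\cong\frsp_4$. Each entry is a
simple $\bZ_2$-graded algebra. None has a simple even part of half
the total dimension, so all are simple as ungraded algebras.

In $\cH(1,b)$, the central element $Z$ of the even part acts on the
odd part as a nonzero nilpotent map. In $\cH(0,1)$, the odd part has
a trivial composition factor but no trivial quotient. So these
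modules are not completely reducible.

Different rows are distinguished by $\dim\frg$ and $\frg\subo$. The
parameter $c$ is the scalar by which the Casimir element of
$\frsl_2$ acts on the odd part. All the automorphisms of $\frsl_2$
are induced by $SL_2$. Hence a graded isomorphism $\cK(a)\to\cK(a')$
can be assumed to be the identity on the even part, possibly after
interchanging $W_1$ and $W_2$, which inverts $a$. It is then a
scalar on the odd part, and $a=a'$.

In characteristic $3$ there is no classical algebra of dimension
$8$, $9$ or $29$, and the only one of dimension $10$ is $\frso_5$.
It has two nontrivial $\bZ_2$-gradings up to isomorphism. One is
$\cK(1)$, and the other has even part $\frgl_2$ and a restricted odd
part. Neither is in the table.
\end{proof}

For orthogonal even parts, the hypothesis in \cite{Eld07} that the
odd part be a spin or half-spin module can now be dropped.

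\begin{corollary}
Let $n\ge5$. Up to isomorphism, the simple $\bZ_2$-graded Lie
algebras with even part $\frso_n$ are:
\begin{itemize}
\item $\frso_n\oplus\frso_n$, $\frso_{n+1}$ and $\frpsl_n$, for
every $n$;
\item $F_4$ for $n=9$, and $E_8$ for $n=16$;
\item $\frpsl_5$ for $n=6$ and $p=5$, and the $77$ dimensional
simple algebra of type $E_6$ for $n=10$ and $p=3$, where in both
cases the odd part is the sum of the two half-spin modules;
\item Brown's algebra, for $n=7$ and $p=3$.
\end{itemize}
\end{corollary}
\begin{proof}
By Theorem \ref{th:main}, it is enough to consider a classical
simple algebra $\frg$ with an involution whose fixed group has the
root system of $\frso_n$. If the fixed group is semisimple, Cartan's
list gives $\frso_{n+1}$, $\frpsl_n$, $F_4$ and $E_8$. Otherwise it
has a one dimensional center. The even part is then $\frso_n$
exactly when $\frg$ has codimension one in the Lie algebra of the
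adjoint group. This means type $A_{m-1}$ with $p\mid m$, or type
$E_6$ with $p=3$. The only such pairs with the required root system
are $A_4\supset A_3=D_3$ and $E_6\supset D_5$.
\end{proof}

\end{document}
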